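\documentclass[12pt,a4paper]{article}
\usepackage[top=30mm,bottom=30mm,inner=20mm,outer=20mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}

\title{A short proof of the separation of scales\\ for non-local energies on disconnected sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider quadratic convolution energies with interaction range $\e$ on a $\delta$-periodic set, possibly disconnected. Braides, Scalabrino and Trifone proved that for $\delta\ll\e$ the $\Gamma$-limit is the Bourgain--Brezis--Mironescu limit multiplied by the square of the volume fraction of the set. We give a short and self-contained proof of this theorem. Averaging the two interacting points independently over one period turns a difference quotient restricted to the set into an ordinary difference quotient. This identifies its weak limit, and the lower bound follows by expanding a square. The kernel need not be radial or monotone, and the periodic set need only be measurable. A last, independent section treats the regimes $\e\ll\delta$ and $\e\sim\delta$.

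\smallskip
{\bf MSC Class (2020): 35B27, 49J45, 74Q05}
\end{abstract}

\section{Introduction}
This paper concerns a periodic medium made of separate inclusions, coupled only by interactions at a distance. The medium occupies $\Omega\cap\delta E$, where $E\subset\R^d$ is periodic and $\delta$ is small. For local energies, homogenization on such perforated domains classically relies on the connectedness of $E$, through an extension theorem \cite{ACDP}. The same route is available \cite{BP} for the convolution energies which approximate the Dirichlet integral in the work of Bourgain, Brezis and Mironescu \cite{BBM} (see also \cite{Ponce,AABPT}); that is, for
\begin{equation}\label{energy}
F_\e(u)=\frac1{\e^{d+2}}\int_{\Omega\cap\delta E}\int_{\Omega\cap\delta E}
\varphi\Big(\frac{y-x}\e\Big)|u(y)-u(x)|^2\,dy\,dx ,
\end{equation}
where $\delta=\delta_\e\to0$ as $\e\to0$.

Braides, Scalabrino and Trifone \cite{BST} studied \eqref{energy} when $E=K+\Z^d$ is a union of disjoint copies of a compact set $K$. For positive, radially decreasing kernels they found three behaviours:

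\smallskip
(i) ({\em degenerate limit}) for $\e\ll\delta$ the $\Gamma$-limit vanishes;

\smallskip
(ii) ({\em homogenization}) for $\e\sim\delta$ it is described by a non-local cell problem;

\smallskip
(iii) ({\em separation of scales}) for $\delta\ll\e$ it equals
\begin{equation}\label{radial}
|K|^2C_\varphi\int_\Omega|\nabla u|^2dx,\qquad
C_\varphi=\frac1d\int_{\R^d}\varphi(\xi)|\xi|^2d\xi .
\end{equation}

The main result is (iii), whose proof occupies most of \cite{BST}. The lower bound is obtained there by blow-up, a change of boundary values, a periodic extension, a reduction to one cell and Jensen's inequality. The upper bound uses Riemann sums. Both are first proved for the characteristic function of a ball, and then extended by approximating the kernel.

\bigskip
We prove (iii) without any of these steps. Let $\chi$ be the characteristic function of $\delta E$, and let $v(x)$ be the mean of $\chi u$ on the cube $x+[0,\delta)^d$. The mean of $\chi$ on every such cube is exactly $|K|$. Hence, averaging in $x$ and $y$ {\em independently} over these cubes transforms
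$$
\chi(x)\chi(y)\,\frac{u(y)-u(x)}\e\qquad\hbox{into}\qquad |K|\,\frac{v(y)-v(x)}\e ,
$$
with no remainder. In the variables $x$ and $\xi=(y-x)/\e$ this operation is an average of translations of size $O(\delta/\e)$, so it does not alter weak limits. Since $v$ tends weakly to $|K|u$, both expressions tend weakly to $|K|^2\,\nabla u\cdot\xi$. In the same way $\chi(x)\chi(y)$ tends weakly to $|K|^2$. These two limits, which do not involve the kernel, give both bounds in a few lines. Apart from basic facts on weak convergence, we only use the Poincar\'e inequality, Rellich's theorem and the density of smooth functions in $H^1$. No result on non-local functionals is assumed, not even those of \cite{BBM,Ponce}.

The closest later result is due to Brusca \cite{Brusca}, who treats periodic convex integrands in all regimes by integral representation, cell problems and, for $\delta\ll\e$, a two-scale analysis of difference quotients. Fractional energies are studied by blow-up in \cite{BMS}, and by mollification and duality in \cite{FBS}. These papers require coefficients bounded away from zero, which excludes \eqref{energy}.

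Several of our tools are borrowed. Bounding the energy by a tangent functional and moving the difference quotient onto a test function is a known device; see \cite[Section 3]{FBS}, where the coefficients converge strongly. The mean over a moving period is the Steklov average, familiar in homogenization \cite{ZP}. The compactness argument is the coarse graining of \cite{BST}, together with the usual control of long interactions by short ones (compare \cite{AABPT}, \cite[Lemma 3.1]{Brusca}, \cite[Lemma 2.1]{FBS}). Our contribution is the use of the identity above, which makes the tangent argument work for the degenerate and only weakly convergent coefficient $\chi(x)\chi(y)$.

The proof of (iii) is contained in Sections \ref{sec:comp} and \ref{sec:asy}. To complete the picture, Section \ref{sec:other} proves (i), as in \cite{BST}, and (ii), by periodic unfolding \cite{CDG}.

\section{Notation and statement of the results}
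Let $\Omega\subset\R^d$ be a bounded open set with Lipschitz boundary. We set $Q=[0,1)^d$, and write $B_r(x)$ for open balls, with $B_r=B_r(0)$. The kernel $\varphi:\R^d\to[0,+\infty)$ and the $\Z^d$-periodic set $E$ are measurable, and for some $c_0,r_0>0$
\begin{equation}\label{hyp}
\varphi\ge c_0\hbox{ on }B_{r_0},\qquad
\int_{\R^d}\varphi(\xi)|\xi|^2d\xi<+\infty,\qquad
\theta:=|E\cap Q|>0 .
\end{equation}
The functionals $F_\e$ are defined on $L^2(\Omega)$ by \eqref{energy}. Functions given only on $\Omega$ are extended by zero.

The {\em setting of} \cite{BST} is the following special case, in which $\theta=|K|$. The kernel is $\varphi(\xi)=\varphi_0(|\xi|)$, with $\varphi_0:[0,+\infty)\to[0,+\infty)$ non-increasing and $0<\int\varphi(\xi)(1+|\xi|^2)d\xi<+\infty$. The set is $E=K+\Z^d$, where $K$ is the closure of a bounded connected open set with negligible boundary, and the sets $k+K$, $k\in\Z^d$, are pairwise disjoint.

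We write $\chi_\e=\chi_{\delta E}$ and
$$
a_\e(x,\xi)=\chi_\e(x)\chi_\e(x+\e\xi),\qquad
D_\e u(x,\xi)=\frac{u(x+\e\xi)-u(x)}\e ,
$$
so that
\begin{equation}\label{energy2}
F_\e(u)=\int_\Omega\int_{\{\xi:\,x+\e\xi\in\Omega\}}\varphi(\xi)\,a_\e\,|D_\e u|^2\,d\xi\,dx .
\end{equation}
Periodicity gives
\begin{equation}\label{mean}
\int_Q\chi_\e(x+\delta s)\,ds=\theta\qquad\hbox{for every }x\in\R^d .
\end{equation}

\subsection{Convergence and coerciveness}
Let $\delta/\e\to0$. Given $u_\e\in L^2(\Omega)$ and $k\in\Z^d$, we set
$$
Q^\e_k=\e(k+Q),\qquad u^\e_k=\fint_{\delta E\cap Q^\e_k}u_\e\,dx .
$$
Let $\overline u_\e$ be the piecewise-affine interpolation of $\e k\mapsto u^\e_k$ on Kuhn's decomposition of the cubes into simplices. All we need to know about it is that, for every $\lambda\in\R$,
\begin{equation}\label{interp}
\sup_{Q^\e_k}|\overline u_\e-\lambda|+\e\|\nabla\overline u_\e\|_{L^\infty(Q^\e_k)}
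\le C_d\max_{j\in\{0,1\}^d}|u^\e_{k+j}-\lambda| .
\end{equation}
As in \cite{BST}, we say that $u_\e\to u$ if $\overline u_\e$ converges to $u$ in $L^2_{\rm loc}(\Omega)$.

\begin{Theorem}\label{thm:comp}
Assume \eqref{hyp}, let $\delta/\e\to0$ and let $\Omega$ be connected. If $\sup_\e F_\e(u_\e)<+\infty$, then there are constants $c_\e$ and $u\in H^1(\Omega)$ such that $u_\e-c_\e\to u$ along a subsequence.
\end{Theorem}

\subsection{$\Gamma$-convergence}
The following is the main theorem. Theorems \ref{thm:comp} and \ref{thm:main} contain \cite[Theorems 2.6 and 2.8]{BST}.

\begin{Theorem}[separation of scales]\label{thm:main}
Assume \eqref{hyp} and let $\delta/\e\to0$. With respect to the convergence above, $F_\e$ $\Gamma$-converges to
$$
F^\infty(u)=\theta^2\int_\Omega\int_{\R^d}\varphi(\xi)\,|\nabla u(x)\cdot\xi|^2\,d\xi\,dx
\qquad\hbox{if }u\in H^1(\Omega),
$$
and to $F^\infty(u)=+\infty$ otherwise.
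\end{Theorem}

For a radial kernel the matrix $\int\varphi(\xi)\,\xi\otimes\xi\,d\xi$ is $C_\varphi$ times the identity. Thus, in the setting of \cite{BST}, $F^\infty$ is the functional \eqref{radial}.

The other two regimes \cite[Theorems 2.2, 2.5 and 2.7]{BST} are described as follows, where $D=\inf\{r:E+B_{r/2}\hbox{ is connected}\}$.

\begin{Theorem}\label{thm:other}
Consider the setting of \cite{BST}.

{\rm(a)} If $\e/\delta\to0$, then every $u\in L^2(\Omega)$ is the strong $L^2(\Omega)$-limit of functions $u_\e$ with $F_\e(u_\e)\to0$.

{\rm(b)} Let $\e/\delta\to\kappa\in(0,+\infty)$. Suppose that $\varphi$ is everywhere positive, or that ${\rm supp}\,\varphi_0=[0,1]$ and $\kappa>D$. Define $\overline u_\e$, and hence the convergence, by interpolating on $\delta\Z^d$ the means $u^\delta_k$ of $u_\e$ on $\delta(k+K)$. Then, for connected $\Omega$, the compactness property of Theorem {\rm\ref{thm:comp}} holds. The $\Gamma$-limit has domain $H^1(\Omega)$ and equals $\int_\Omega\langle A^\kappa_{\rm hom}\nabla u,\nabla u\rangle dx$, where
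\begin{equation}\label{cell}
\langle A^\kappa_{\rm hom}p,p\rangle=\frac1{\kappa^{d+2}}\min_w\int_{E\cap Q}\int_E
\varphi\Big(\frac{z-y}\kappa\Big)|p\cdot(z-y)+w(z)-w(y)|^2dz\,dy
\end{equation}
and $w$ ranges over the $\Z^d$-periodic functions in $L^2_{\rm loc}(E)$.
\end{Theorem}

The factor $\kappa^{-d-2}$, which comes from a change of variables, is omitted in the arXiv version of \cite{BST}.

\section{Compactness}\label{sec:comp}
In this section $\delta/\e\to0$ and $F_\e(u_\e)\le M$. The letter $U$ denotes an open set with $U\Subset\Omega$. Constants $C$ depend only on $d,\theta,c_0,r_0$ and on the radius $R$ below. They never depend on $U$, although the smallness required of $\e$ may.

For $R>0$ we set
$$
g_R(x)=\int_{B_R}a_\e|D_\e u_\e|^2d\xi
=\frac{\chi_\e(x)}{\e^{d+2}}\int_{\delta E\cap B_{R\e}(x)}|u_\e(z)-u_\e(x)|^2dz .
$$
Let $A$ be a ball or a cube of diameter $R\e/2$. For small $\e$, the cells $\delta(k+Q)$ contained in $A$ fill at least half of it, so that $|\delta E\cap A|\ge\theta|A|/2$. Therefore
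\begin{equation}\label{basic}
\fint_{\delta E\cap A}|u_\e(z)-u_\e(x)|^2dz\le C\e^2g_R(x)
\qquad\hbox{if }x\in\delta E\hbox{ and }A\subset B_{R\e}(x).
\end{equation}

The first lemma is immediate if $\varphi$ is bounded away from zero on $B_R$. Its purpose is to include kernels with small support.

\begin{Lemma}\label{lem:range}
For all $R>0$ and $U\Subset\Omega$ we have $\int_Ug_R\,dx\le CM$ for small $\e$. In particular, $a_\e D_\e u_\e$ is bounded in $L^2_{\rm loc}(\Omega\times\R^d)$ as $\e\to0$.
\end{Lemma}

\begin{proof}
For $R\le r_0$ this follows from \eqref{hyp} and \eqref{energy2}, so it suffices to pass from $R$ to $3R/2$. Let $x,y\in\delta E$ with $|x-y|<3R\e/2$. The ball $A=B_{R\e/4}(\frac{x+y}2)$ lies in both $B_{R\e}(x)$ and $B_{R\e}(y)$. We average the inequality
$$
|u_\e(y)-u_\e(x)|^2\le2|u_\e(z)-u_\e(x)|^2+2|u_\e(z)-u_\e(y)|^2
$$
over $z\in\delta E\cap A$. By \eqref{basic}, the left-hand side is at most $C\e^2(g_R(x)+g_R(y))$. Hence, if $U\Subset U'\Subset\Omega$ and $\e$ is small,
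\[
\int_Ug_{3R/2}\,dx\le\frac C{\e^d}\int_U\int_{B_{3R\e/2}(x)}\big(g_R(x)+g_R(y)\big)\,dy\,dx
\le C\int_{U'}g_R\,dx .\qedhere
\]
\end{proof}

\begin{Lemma}\label{lem:coarse}
For all $U\Subset\Omega$ and small $\e$,
\begin{equation}\label{coarse}
\int_U|\nabla\overline u_\e|^2dx+\frac1{\e^2}\int_{U\cap\delta E}|u_\e-\overline u_\e|^2dx\le CM .
\end{equation}
If moreover $u_\e\to u$, then $u\in H^1(\Omega)$ and $\chi_\e u_\e\wto\theta u$ weakly in $L^2_{\rm loc}(\Omega)$.
\end{Lemma}

\begin{proof}
Let $R=2\sqrt d$ and $x\in\delta E\cap Q^\e_k$. For $j\in\{0,1\}^d$, Jensen's inequality and \eqref{basic} with $A=Q^\e_{k+j}$ give $|u^\e_{k+j}-u_\e(x)|^2\le C\e^2g_R(x)$. By \eqref{interp} with $\lambda=u_\e(x)$,
$$
\|\nabla\overline u_\e\|^2_{L^\infty(Q^\e_k)}+\e^{-2}|u_\e(x)-\overline u_\e(x)|^2\le Cg_R(x).
$$
We integrate over $\delta E\cap Q^\e_k$, whose measure is at least $\theta\e^d/2$, and sum over the cubes meeting $U$. Lemma \ref{lem:range}, on a slightly larger set, yields \eqref{coarse}.

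Suppose that $u_\e\to u$. By \eqref{coarse}, $\chi_\e(u_\e-u)$ tends to $0$ in $L^2_{\rm loc}(\Omega)$, while $\chi_\e u\wto\theta u$ by periodicity. Since $C$ is independent of $U$, \eqref{coarse} also gives $\nabla u\in L^2(\Omega;\R^d)$. Finally, let $U_0\Subset\Omega$ be an open set meeting each of the finitely many components of $\Omega$. The Poincar\'e inequality $\|v\|_{L^2(\Omega)}\le C_{\Omega,U_0}(\|\nabla v\|_{L^2(\Omega)}+\|v\|_{L^2(U_0)})$, applied to the truncations of $u$, shows that $u\in L^2(\Omega)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comp}]
Let $c_\e$ be the mean of $\overline u_\e$ on a fixed ball $B\Subset\Omega$. By \eqref{coarse} and the Poincar\'e inequality, $\overline u_\e-c_\e$ is bounded in $H^1(U)$ for every connected Lipschitz open set $U$ with $B\subset U\Subset\Omega$. Such sets exhaust $\Omega$, so Rellich's theorem gives a subsequence converging in $L^2_{\rm loc}(\Omega)$. Its limit is in $H^1(\Omega)$ by Lemma \ref{lem:coarse}.
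\end{proof}

\section{Asymptotic analysis}\label{sec:asy}
We now prove Theorem \ref{thm:main}. Both inequalities come from the next lemma.

\begin{Lemma}\label{lem:weak}
Let $\delta/\e\to0$. Then

{\rm(a)} $a_\e\wto\theta^2$ weakly$^*$ in $L^\infty(\Omega\times\R^d)$;

{\rm(b)} if $u_\e\to u$ and $\sup_\e F_\e(u_\e)<+\infty$, then $a_\e D_\e u_\e\wto\theta^2\,\nabla u(x)\cdot\xi$ weakly in $L^2_{\rm loc}(\Omega\times\R^d)$.
\end{Lemma}

\begin{proof}
Define
$$
T_\e f(x,\xi)=\int_Q\int_Qf\Big(x+\delta s,\ \xi+\frac\delta\e(t-s)\Big)\,ds\,dt .
$$
This is an average of translations whose lengths tend uniformly to $0$. For $\zeta\in C^\infty_c(\Omega\times\R^d)$, the adjoint averages $T_\e^*\zeta$ thus converge uniformly to $\zeta$, with supports in a fixed compact subset of $\Omega\times\R^d$. Consequently,
\begin{equation}\label{same}
f_\e\hbox{ bounded in }L^2_{\rm loc}(\Omega\times\R^d)
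\quad\Longrightarrow\quad
T_\e f_\e-f_\e\wto0\hbox{ in }L^2_{\rm loc}(\Omega\times\R^d).
\end{equation}

The translation in $T_\e$ moves the point $x$ by $\delta s$ and the point $x+\e\xi$ by $\delta t$. On a function of $x$ times a function of $x+\e\xi$, the two integrals therefore factor. Now $a_\e$ is such a product, and
$$
\e\,a_\e D_\e u_\e=\chi_\e(x)\,(\chi_\e u_\e)(x+\e\xi)-(\chi_\e u_\e)(x)\,\chi_\e(x+\e\xi)
$$
is a difference of two of them. By \eqref{mean} we obtain
\begin{equation}\label{key}
T_\e a_\e=\theta^2,\qquad T_\e(a_\e D_\e u_\e)=\theta\,D_\e v_\e,
\qquad\hbox{where }v_\e(x)=\int_Q(\chi_\e u_\e)(x+\delta s)\,ds .
\end{equation}
Since $0\le a_\e\le1$, the first identity and \eqref{same} prove (a).

In case (b), Lemma \ref{lem:coarse} gives $u\in H^1(\Omega)$ and $\chi_\e u_\e\wto\theta u$. By \eqref{same} with $f_\e(x,\xi)=(\chi_\e u_\e)(x)$, also $v_\e\wto\theta u$ in $L^2_{\rm loc}(\Omega)$. For $\zeta$ as above we then have
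\begin{align*}
\iint\zeta\,D_\e v_\e\,dx\,d\xi
&=\iint v_\e(x)\,\frac{\zeta(x-\e\xi,\xi)-\zeta(x,\xi)}\e\,dx\,d\xi\\
&\longrightarrow-\theta\iint u\;\xi\cdot\nabla_x\zeta\,dx\,d\xi
=\theta\iint\zeta\;\nabla u\cdot\xi\,dx\,d\xi ,
\end{align*}
because the difference quotients of $\zeta$ converge uniformly and are supported in a fixed compact subset of $\Omega\times\R^d$. By \eqref{key}, $T_\e(a_\e D_\e u_\e)$ tends to $\theta^2\,\nabla u\cdot\xi$ in the sense of distributions. Lemma \ref{lem:range} and \eqref{same} give (b).
\end{proof}

\subsection{Liminf inequality}
Let $u_\e\to u$. We may assume that the lower limit of $F_\e(u_\e)$ is finite and, passing to a subsequence, that it is a limit. Then $u\in H^1(\Omega)$ by Lemma \ref{lem:coarse}. Fix $U\Subset\Omega$ and $R>0$, and set $\ell(x,\xi)=\nabla u(x)\cdot\xi$ and $\varphi_R=\min\{\varphi,R\}$. Since $|D_\e u_\e|^2\ge2\ell D_\e u_\e-\ell^2$, for small $\e$ formula \eqref{energy2} gives
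$$
F_\e(u_\e)\ge\int_U\int_{B_R}\varphi_R\,\big(2\ell\,a_\e D_\e u_\e-\ell^2a_\e\big)\,d\xi\,dx .
$$
By Lemma \ref{lem:weak}, the right-hand side converges to $\theta^2\int_U\int_{B_R}\varphi_R\,\ell^2\,d\xi\,dx$. Letting $R\to+\infty$ and $U\uparrow\Omega$, we get $\liminf_\e F_\e(u_\e)\ge F^\infty(u)$.

\subsection{Limsup inequality}\label{sec:limsup}
Let $u\in C^\infty_c(\R^d)$ and take $u_\e=u$. Then $\overline u_\e\to u$ locally uniformly in $\Omega$. We have $D_\e u\to\nabla u\cdot\xi$ pointwise and $|D_\e u|\le\|\nabla u\|_\infty|\xi|$. By dominated convergence, $\varphi|D_\e u|^2\to\varphi|\nabla u\cdot\xi|^2$ in $L^1(\Omega\times\R^d)$. Hence, by Lemma \ref{lem:weak}(a),
$$
F_\e(u)\le\int_\Omega\int_{\R^d}a_\e\,\varphi\,|D_\e u|^2\,d\xi\,dx\longrightarrow F^\infty(u).
$$
The restrictions of these functions are dense in $H^1(\Omega)$, where $F^\infty$ is continuous. As $L^2_{\rm loc}(\Omega)$ is metrizable, a diagonal argument provides a recovery sequence for every $u\in H^1(\Omega)$. This completes the proof of Theorem \ref{thm:main}.\qed

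\section{The other regimes}\label{sec:other}
This section proves Theorem \ref{thm:other}, and is not used in the preceding ones. Constants may now also depend on $K$, $\varphi$ and $\kappa$, and on $\Omega$ and $u$ in the upper bounds.

\bigskip\noindent
{\bf Case (a):} $\e\ll\delta$. We follow \cite{BST}. By density, let $u\in C^\infty_c(\R^d)$. Set $u_\e=u(\delta k)$ on $\delta(k+K)$ and $u_\e=u$ outside $\delta E$, so that $|u_\e-u|\le C\delta$. Only pairs $x,y$ in different inclusions contribute to the energy. They satisfy $|x-y|\ge c\delta$ for some $c=c(K)>0$, and so $|u_\e(x)-u_\e(y)|\le C|x-y|$. Thus
$$
F_\e(u_\e)\le C\int_{\{|\xi|\ge c\delta/\e\}}\varphi(\xi)|\xi|^2d\xi\longrightarrow0 .
$$

\medskip\noindent
{\bf Case (b):} $\kappa_\e:=\e/\delta\to\kappa$. The hypotheses provide $0<\rho<\rho'$ and $c>0$ such that $E+B_{\rho/2}$ is connected, and both $\varphi(\cdot/\kappa)$ and, for small $\e$, $\varphi(\cdot/\kappa_\e)$ are at least $c$ on $B_{\rho'}$.

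\smallskip
{\em A Poincar\'e inequality.} Write $E_R=E\cap B_R$. For every $R$ with $K\subset B_R$ there are $L$ and $C$ such that, for all $f\in L^2_{\rm loc}(E)$,
\begin{equation}\label{poinc}
\int_{E_R}\Big|f-\fint_Kf\Big|^2dy\le C\iint_{\{y,z\in E_L:\ |z-y|<\rho'\}}|f(z)-f(y)|^2dz\,dy .
\end{equation}
Indeed, for $q\in E$ the set $P_q=E\cap B_{(\rho'-\rho)/2}(q)$ has positive measure. By Minkowski's inequality, the quantities
$$
m(q,q')=\Big(\fint_{P_q}\fint_{P_{q'}}|f(z)-f(y)|^2dz\,dy\Big)^{1/2}
$$
satisfy the triangle inequality. If $|q-q'|<\rho$, then $m(q,q')$ only involves pairs with $|z-y|<\rho'$. Since $E+B_{\rho/2}$ is connected, any two points of $E$ are joined by a finite chain in $E$ with steps shorter than $\rho$. Cover $E_R$ by finitely many sets $P_q$, and fix such a chain for each pair of centres. This bounds $\int_{E_R}\int_{E_R}|f(z)-f(y)|^2dz\,dy$ by the right-hand side of \eqref{poinc}, and Jensen's inequality gives the claim.

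\smallskip
{\em Unfolding and compactness.} For $x\in\delta(k+Q)$ and $y,z\in E$ we set
$$
\widehat u_\e(x)=u^\delta_k,\qquad W_\e(x,y)=\frac{u_\e(\delta k+\delta y)-u^\delta_k}\delta,
$$
$$
\omega_\e(x,y,z)=\kappa_\e^{-d-2}\varphi\Big(\frac{z-y}{\kappa_\e}\Big)\chi_\Omega(\delta k+\delta y)\,\chi_\Omega(\delta k+\delta z).
$$
A change of variables gives
\begin{equation}\label{unfold}
F_\e(u_\e)=\int_{\R^d}\int_{E\cap Q}\int_E\omega_\e\,|W_\e(x,z)-W_\e(x,y)|^2dz\,dy\,dx .
\end{equation}
Since $\varphi_0$ is monotone and $|\partial\Omega|=0$, as $\e\to0$ we have
\begin{equation}\label{omega}
\omega_\e\to\kappa^{-d-2}\varphi\Big(\frac{z-y}\kappa\Big)\chi_\Omega(x)\ \hbox{ a.e.},\qquad
\omega_\e\le C\varphi\Big(\frac{z-y}{2\kappa}\Big)\chi_{\Omega+B_1}(x).
\end{equation}

Let $F_\e(u_\e)\le M$ and $U\Subset\Omega$. We apply \eqref{poinc} to $W_\e(x,\cdot)$, which has zero mean on $K$, and integrate in $x$. The balls $B_{L\delta}(\delta k)$ have bounded overlap, so scaling back gives
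\begin{equation}\label{Wbound}
\int_U\int_{E_R}|W_\e|^2dy\,dx\le CM
\end{equation}
for small $\e$, with $C$ independent of $U$. The mean of $W_\e(x,\cdot)$ on $j+K$ is $(u^\delta_{k+j}-u^\delta_k)/\delta$. Hence \eqref{Wbound}, and \eqref{interp} on the lattice $\delta\Z^d$, imply
$$
\int_U\big(|\nabla\overline u_\e|^2+\delta^{-2}|\overline u_\e-\widehat u_\e|^2\big)dx\le CM .
$$
Compactness, and the fact that limits belong to $H^1(\Omega)$, follow as in Section \ref{sec:comp}.

\smallskip
{\em Lower bound.} Let $u_\e\to u$, with $F_\e(u_\e)$ converging to a finite limit. By \eqref{Wbound}, along a subsequence $W_\e\wto W$ in $L^2(U\times E_R)$ for all $U$ and $R$. By definition,
$$
W_\e(x,y+e_i)-W_\e(x+\delta e_i,y)=\frac{\widehat u_\e(x+\delta e_i)-\widehat u_\e(x)}\delta .
$$
Since $\widehat u_\e\to u$ in $L^2_{\rm loc}(\Omega)$, in the limit $W(x,y+e_i)-W(x,y)=\partial_iu(x)$. Thus, for almost every $x$, the function $y\mapsto W(x,y)-\nabla u(x)\cdot y$ is admissible in \eqref{cell}. By \eqref{omega}, the factors $\sqrt{\omega_\e}$ are uniformly bounded and converge almost everywhere. We apply the weak lower semicontinuity of the $L^2$-norm to \eqref{unfold} on $U\times(E\cap Q)\times E_R$, and then let $U\uparrow\Omega$ and $R\to+\infty$. This gives
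\begin{align*}
\lim_{\e\to0}F_\e(u_\e)&\ge\frac1{\kappa^{d+2}}\int_\Omega\int_{E\cap Q}\int_E\varphi\Big(\frac{z-y}\kappa\Big)|W(x,z)-W(x,y)|^2dz\,dy\,dx\\
&\ge\int_\Omega\langle A^\kappa_{\rm hom}\nabla u,\nabla u\rangle\,dx .
\end{align*}

{\em Upper bound.} Consider the periodic functions with zero mean on $K$, with the norm of $L^2(E\cap Q)$. On this space the quadratic functional in \eqref{cell} is continuous, by the integrability of $\varphi(\xi)(1+|\xi|^2)$, and coercive, by \eqref{poinc}. It therefore has a unique minimizer, which is linear in $p$. We write it as $p\cdot w$, with $w$ an $\R^d$-valued function extended by zero outside $E$. In particular, \eqref{cell} defines a quadratic form.

For $u\in C^\infty_c(\R^d)$ let $u_\e(x)=u(x)+\delta\,\nabla u(x)\cdot w(x/\delta)$. Then $u^\delta_k=u(\delta k)+O(\delta)$ for the inclusions contained in $\Omega$, so that $u_\e\to u$. Moreover, for $x\in\Omega$,
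$$
W_\e(x,z)-W_\e(x,y)\longrightarrow\nabla u(x)\cdot\big(z-y+w(z)-w(y)\big).
$$
Wherever $\omega_\e\ne0$, the left-hand side is bounded in modulus by $\|\nabla u\|_\infty(|z-y|+|w(z)|+|w(y)|)$. Since $w$ is periodic, the square of this bound is integrable on $(E\cap Q)\times E$ against $\varphi(\frac{z-y}{2\kappa})$. By \eqref{unfold}, \eqref{omega} and dominated convergence, $F_\e(u_\e)\to\int_\Omega\langle A^\kappa_{\rm hom}\nabla u,\nabla u\rangle dx$. We conclude by density, as in Section \ref{sec:limsup}.\qed

\end{document}
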